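\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\co}[1]{\langle #1\rangle}

\title{On the higher topological complexity of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the higher topological complexity $\TC_s(\RP^n)$ for a fixed $s\geq 3$. We prove that, for almost all $n$, it falls short of the dimension bound $sn$ by an amount of order exactly $\log n$. The constants in our upper and lower estimates agree up to a factor $1+O(\log s/s)$. Furthermore, along explicit families of dimensions we obtain an asymptotic formula: the shortfall is $2^{s+1}-2$ times a count of binary carries. The motion planners exist because powers of Euler classes annihilate homotopy classes of high Adams filtration. The obstructions come from Drinfeld level structures at height $s$.
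\end{abstract}

\maketitle

{\Small\textbf{MSC Subject Classification:} \texttt{55M30, 55P91, 55T15, 55N22}}

\section{Introduction}
Topological complexity measures the discontinuities that any motion planning rule on a space must have. It was defined by Farber \cite{Fa}, and extended by Rudyak \cite{Ru} to motions which visit $s$ prescribed points in turn. The invariant $\TC_s(X)$ is the sectional category of the diagonal $X\to X^s$: the least $t$ for which $X^s$ has a cover by $t+1$ open sets, over each of which the diagonal has a homotopy section. For a connected $n$-manifold it is at most $sn$.

Real projective spaces are the basic test case. Farber, Tabachnikov and Yuzvinsky \cite{FTY} showed that $\TC_2(\RP^n)$ is the immersion dimension of $\RP^n$ when $n\neq1,3,7$. The case $s=2$ is therefore a classical problem, to which the immersions of Milgram \cite{Mi} and the nonimmersions of Davis \cite{Da84} apply. For $s\geq3$ the computation of $\TC_s(\RP^n)$ is also open, and much less is known. Cadavid-Aguilar, Gonz\'alez, Guti\'errez, Guzm\'an-S\'aenz and Lara \cite{CGGGL} compared it with the genus of a covering, and studied the \emph{defect}
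\[\delta_s(n):=sn-\TC_s(\RP^n)\]
when $s$ is large relative to $n$. Davis computed the bound given by mod $2$ cohomology in all cases \cite{Da18a}, and improved on it in many cases with $s=3,4$ using Brown--Peterson theory \cite{Da18b}. The work of Davis bounds $\delta_s(n)$ from above. We know of no earlier construction of motion planners which makes $\delta_s(n)$ tend to infinity for typical $n$. The aim of this paper is to determine how the defect grows when $s$ is fixed.

\begin{hypothesis}
We fix $s\geq3$. Constants may depend on $s$ and on nothing else. `Almost all' refers to a set of integers of natural density one.
\end{hypothesis}

The answer is governed by binary carries. Writing $\nu$ for the $2$-adic valuation, put
\begin{equation}\label{eq:mu}
\mu(m):=\min\Big\{\sum_{i=1}^{s-1}\nu\binom{m+k_i}{k_i}\ \Big|\ k_i\geq0,\ \ m-s+2\leq\sum_{i=1}^{s-1}k_i\leq m\Big\}.
\end{equation}
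We show in Lemma~\ref{lem:cs} that there is a constant $c_s$ such that $\mu(m)=(c_s+o(1))\log_2m$ for almost all $m$, and that
\[\frac1{4s}\leq c_s\leq\frac{1+\log_2s}{s}.\]

\begin{theorem}[Theorem~\ref{thm:typical}]\label{thm:A}
For almost all $n$,
\[\frac{(2^{s+1}-2)c_s}{1+7c_s}-o(1)\ \leq\ \frac{sn-\TC_s(\RP^n)}{\log_2n}\ \leq\ (2^{s+1}-2)c_s+o(1).\]
\end{theorem}

This settles the order of growth of the defect, and the ratio of the two constants tends to $1$ as $s$ grows. It does not give the exact constant for a fixed $s$, and we leave that question open. The gap comes from the lowest binary digits of $n$. It disappears when those digits are sparse:

\begin{theorem}[Theorem~\ref{thm:special}]\label{thm:B}
Let $a$ be a positive integer with $\mu=\mu(a)$ sufficiently large. Let $f=\lceil2\log_2\mu\rceil$, let $e\geq8\mu$, and put $n=4^ea+2^e+2^f$. Then
\[\TC_s(\RP^n)=sn-(2^{s+1}-2)\mu+O(\log\mu).\]
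\end{theorem}

We now outline the proofs. The obstruction to a motion planner is a twisted stable homotopy class of the classifying space of $(\Z/2)^s$. In Section~\ref{sec:vanishing} we show that, for a group of rank $h$, a fixed power of the Euler class of the reduced regular representation kills everything above a line of slope $1/(2^{h+1}-2)$ in the Adams spectral sequence. This uses J.~Smith's complexes \cite{HS,Ra}; the idea of building them from spaces with a group action is due to Kuhn and Lloyd \cite{KL}. In Section~\ref{sec:existence} we apply this result twice. At height $s-1$ it lets us replace the sphere by a ring in which $2$ is nilpotent. There the obstruction can be expanded by the binomial theorem, and the result at height $s$ kills each term.

Section~\ref{sec:obstructions} proves the opposite inequality. It follows Davis's strategy of using complex-oriented Euler classes \cite{Da84,Da18b}, but we evaluate them in Drinfeld's ring of level structures, which handles every $s$ at once. The final section deduces the two theorems.

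\section{Preliminaries}
This section translates the problem into stable homotopy theory and records the properties of $\mu$ that we need.

\subsection*{Notation}
Let $\Gamma=(\Z/2)^s$, with coordinate sign representations $\sigma_1,\ldots,\sigma_s$. Let $G$ be the quotient of $\Gamma$ by the diagonal subgroup $\Delta$. Its characters are generated by $\zeta_i=\sigma_i\otimes\sigma_s$ for $i<s$. We write $U$ for the sum of the nontrivial characters of $G$.

A \emph{Borel spectrum} is a spectrum with a $\Gamma$-action, and $\otimes$ is the smash product. A spectrum is $j$-connective if it has no homotopy below degree $j$. The Euler class of a representation $V$ is the inclusion $a_V:S^0\to S^V$. We write $\omega$ for the product of the Euler classes of all nontrivial characters of $\Gamma$. Let $H$ be the mod $2$ Eilenberg--Mac Lane spectrum; Adams filtration always refers to $H$.

The number of ones in the binary expansion of $m$ is $\alpha(m)$. Digit positions are counted from $0$.

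\subsection{Sectional category}
Put $Y=(S^n)^s$, so that $Y/\Gamma=(\RP^n)^s$. Let $E_t$ be the $t$-fold join of $G$, a $(t-2)$-connected free $G$-complex of dimension $t-1$. Let
\[e_t:S^0\longrightarrow\widetilde E_t\]
be the map to the cofibre of $E_{t+}\to S^0$. The following comparison is standard; compare \cite{CGGGL}.

\begin{lemma}\label{lem:secat}
\leavevmode
\begin{enumerate}
\item If $\TC_s(\RP^n)<t$, then there is a $\Gamma$-map $Y\to E_t$.
\item Let $t=sn-d$ with $0\leq d\leq n-2$. If $Y_+\to S^0\to\widetilde E_t$ is stably $\Gamma$-null, then $\TC_s(\RP^n)<t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Schwarz \cite{Sc}, a fibration has sectional category less than $t$ exactly when its $t$-fold fibrewise join has a section. The diagonal lifts to the covering $Y/\Delta\to Y/\Gamma$. Sections of the $t$-fold join of this covering are $\Gamma$-maps $Y\to E_t$, which gives (1).

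In (2) we have $sn\leq2t-3$. In this range the stable Euler class is the only obstruction to a section of a fibration with $(t-2)$-connected fibre \cite{KW}. So there is a $\Gamma$-map $Y\to E_t$. The map of fibres $(\Omega\RP^n)^{s-1}\to G$ is $(n-1)$-connected, so its $t$-fold join is $(n+t-2)$-connected. As $n+t-2\geq sn$, the section lifts to the join of the diagonal.
\end{proof}

\subsection{Residues}
Each nontrivial character is a tensor product of distinct $\sigma_j$. Let $\Xi_i$ consist of the characters whose least index $j$ is $i$. Thus $\Xi_s=\{\sigma_s\}$, and $\sigma_i,\zeta_i\in\Xi_i$ for $i<s$. A representation $V$ with $V^\Gamma=0$ splits accordingly as $V_1\oplus\cdots\oplus V_s$.

The product of unit spheres $\prod_iS(V_i)$ is a free $\Gamma$-space. Indeed, if $i$ is the last nontrivial coordinate of $g\neq1$, then $g$ acts as $-1$ on $V_i$. Likewise, if $V$ is a representation of $G$, then $\prod_{i<s}S(V_i)$ is a free $G$-space: represent elements of $G$ by elements with trivial last coordinate.

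Smashing the boundary maps $S^{V_i}\to\Sigma S(V_i)_+$ gives $\Gamma$-maps
\begin{equation}\label{eq:res}
S^V\longrightarrow\Sigma^s\Big(\prod_iS(V_i)\Big)_+\longrightarrow\Sigma^sE\Gamma_+ .
\end{equation}
By the Adams isomorphism, the composite defines a class
\[\partial(a_V^{-1})\in\pi_0(S^{s-V})_{h\Gamma}.\]
The maps \eqref{eq:res} are compatible with inclusions of representations, so $a_W\cdot\partial(a_{V\oplus W}^{-1})=\partial(a_V^{-1})$.

Let $A$ be a commutative ring spectrum with trivial action, and let $R$ be the $RO(\Gamma)$-graded ring formed by the groups $\pi_0(S^W\otimes A)^{h\Gamma}$. Euler classes are central in $R$. The formula $\partial(ya_V^{-1})=y\cdot\partial(a_V^{-1})$ therefore defines an $R$-linear map $\partial$ on $R[\omega^{-1}]$, with values in the groups $\pi_0(S^W\otimes A)_{h\Gamma}$.

\begin{lemma}\label{lem:res}
\leavevmode
\begin{enumerate}
\item If $\sigma_s$ does not occur in $V$, then $\partial(a_V^{-1})=0$.
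\item If $V=W\oplus j\sigma_s$, where $W$ is a representation of $G$ with $\dim W<t$, then $e_t\partial(a_V^{-1})=0$.
\item Let $V=(n+1)\bigoplus_i\sigma_i$, and let $t=sn-d$ with $0\leq d\leq n-2$. If $e_t\partial(a_V^{-1})=0$, then $\delta_s(n)>d$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the sphere $S(V_s)$ is empty. In (2) the free $G$-complex $\prod_{i<s}S(V_i)$ has dimension less than $t$. It therefore maps to $E_t$, and $e_t$ vanishes on it.

For (3), use the duality between $Y_+$ and $\Sigma^{s-V}Y_+$. Under it, the stable class in Lemma~\ref{lem:secat}(2) becomes the product of $e_t$ with the first map in \eqref{eq:res}. This is an element of $\pi_0(\Sigma^{s-V}Y_+\otimes\widetilde E_t)_{h\Gamma}$. The fibre of $Y_+\to S^0$ is $n$-connective, and $\Sigma^{s-V}\widetilde E_t$ is $(-d)$-connective. Hence this group injects into $\pi_0(\Sigma^{s-V}\widetilde E_t)_{h\Gamma}$.
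\end{proof}

\subsection{Carries}
By Kummer's theorem, $\nu\binom{m+k}{k}=\alpha(m)+\alpha(k)-\alpha(m+k)$ is the number of carries in the addition $m+k$. Define $\mu^0(m)$ as in \eqref{eq:mu}, but with the constraint $\sum k_i=m$. Then $\mu(m)\leq\mu^0(m)\leq\alpha(m)$. Fix an integer $b$ with $2^b\geq s$.

\begin{lemma}\label{lem:carries}
\leavevmode
\begin{enumerate}
\item Suppose that $\fl{n_i/2^E}=m$ for $1\leq i\leq s$, and that $\sum_{i<s}k_i=n_s$ with $k_i\geq0$. Then $\sum_{i<s}\nu\binom{n_i+k_i}{k_i}\geq\mu(m)$.
\item We have $\mu(m)=\mu^0(2^bm)$.
\item If $m'<2^{E-1}$, then $\mu^0(2^Em+m')\leq\mu^0(m)+\mu^0(m')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), the numbers $\fl{k_i/2^E}$ have sum between $m-s+2$ and $m$. An incoming carry can only increase the number of carries in higher positions.

Part (1) gives $\mu^0(2^bm)\geq\mu(m)$. Conversely, let the $k_i$ attain $\mu(m)$, with sum $m-c$. Since $c\leq s-2$, we can write $2^bc$ as a sum of $s-1$ nonnegative integers smaller than $2^b$. Adding these to the $2^bk_i$ creates no new carries. This proves (2).

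For (3), concatenate optimal choices for $m$ and $m'$. No carry passes between the two parts, since $2m'<2^E$.
\end{proof}

\begin{lemma}\label{lem:cs}
There is a constant $c_s$ with $1/(4s)\leq c_s\leq(1+\log_2s)/s$ such that, for $m$ uniform in $[0,2^L)$, the ratio $\mu(m)/L$ tends to $c_s$ in probability.
\end{lemma}
\begin{proof}
Take independent words $01^j$, where $j\geq0$ has probability $2^{-j-1}$, and concatenate them starting from the most significant digit. By Lemma~\ref{lem:carries}(3), $\mu^0$ is subadditive under concatenation of these words. Kingman's theorem \cite{Ki} shows that $\mu^0$, divided by the total length, converges almost surely to a constant $c_s$.

The event that some initial concatenation has length $L+1$ has probability $1/2$. Given this event, the resulting number is uniform in $[0,2^L)$. Hence $\mu^0(m)/L\to c_s$ in probability. The multiples of $2^b$ have positive density, so the same holds for $\mu$ by Lemma~\ref{lem:carries}(2).

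To bound $c_s$ from below, consider a run of $\ell$ ones in $m$, and let $\sum k_i=m$. Suppose no addition $m+k_i$ produces a carry in this run. Then every $k_i$ has only zeros there. The run must then come from the incoming carry of $\sum k_i$, so $2^\ell-1\leq s-2$. Thus each maximal run of length at least $\lceil\log_2s\rceil$ forces a carry. Such runs have frequency at least $1/(4s)$ per digit.

For the upper bound, take $m$ even. A maximal run of length $\ell$, lying above a zero in position $p$, has value $(2^{\ell+1}-2)2^p$. If $2^{\ell+1}\leq s$, put a one in position $p$ of $2^{\ell+1}-2$ of the numbers $k_2,\ldots,k_{s-1}$; this costs no carries. Copy every other run into $k_1$, at a cost of $\ell$ carries. Maximal runs of length $\ell$ have frequency $2^{-\ell-2}$, so
\[c_s\leq\sum_{\ell\geq\fl{\log_2s}}\ell\,2^{-\ell-2}\leq\frac{1+\log_2s}{s}.\qedhere\]
\end{proof}

\section{Powers of Euler classes and vanishing lines}\label{sec:vanishing}
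In this section and the next, spectra are $2$-local. Let $P^i_j$ be the Milnor basis element dual to $\xi_j^{2^i}$, of degree $2^i(2^j-1)$. For $i<j$ its square is zero. We use two known results.

\begin{itemize}
\item[(AD)] (Anderson--Davis \cite{AD}.) For each $N$ there is a constant $c_0$ with the following property. Let $M$ be a module over the Steenrod algebra, concentrated in nonnegative degrees and acyclic for all $P^i_j$, $i<j$, of degree less than $N$. Then $\Ext^{k,l}(M,\F_2)=0$ for $l<Nk-c_0$.
\item[(Sm)] (J.~Smith; see \cite[\S4]{HS} and \cite[Appendix C]{Ra}.) Let $K=\binom{N+1}2$. There is an idempotent $\epsilon\in\Z_{(2)}[\Sigma_K]$ such that $\epsilon M^{\otimes K}\neq0$ for every $\F_2$-vector space $M$ of dimension $N$. If $M$ is moreover a Steenrod module on which $P^i_j$, $i<j$, acts nontrivially, then $\epsilon M^{\otimes K}$ is acyclic for $P^i_j$.
\end{itemize}

\begin{prop}\label{prop:vanishing}
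Let $Q$ be a quotient of $\Gamma$ of rank $h\geq1$, and let $W$ be the sum of its nontrivial characters. There is an integer $c$ with the following property. Let $M$ be a $(-d)$-connective Borel spectrum of finite type, and let $\xi\in\pi_0M_{h\Gamma}$ have Adams filtration at least $k$. If
\[(2^{h+1}-2)k\geq d+c,\]
then $a_W^c\,\xi=0$ in $\pi_0(S^{cW}\otimes M)_{h\Gamma}$.
\end{prop}
\begin{proof}
Let $X$ be the wedge, at fixed base points, of the real projective space of $W\oplus\R^2$ and the complex projective space of its complexification. The underlying space is $\RP^{2^h}\vee\CP^{2^h}$, so $\widetilde H^*X$ has dimension $N=2^{h+1}$. The fixed set $X^Q$ is stably a wedge of $S^1$, $S^2$ and $2(2^h-1)$ copies of $S^0$. It is thus a wedge of $N$ spheres.

Let $F$ be the summand $\epsilon(\Sigma^\infty X)^{\otimes K}$, a compact genuine $Q$-spectrum. By (Sm), its geometric fixed points $\Phi^QF$ form a nonzero retract of a finite wedge of spheres. So $\Phi^QF$ has some sphere $S^j$ as a retract. Equivalently, $S^j[a_W^{-1}]$ is a retract of $F[a_W^{-1}]$. By compactness, some power of $a_W$ factors as
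\begin{equation}\label{eq:factor}
a_W^{c_2}:\ S^0\longrightarrow S^{c_1W-j}\otimes F\longrightarrow S^{c_2W}.
\end{equation}

Now let $i<l$ and $2^i(2^l-1)<2^{h+1}-1$. Then either $i+l\leq h$, or $i+l=h+1$ and $i\geq1$. In the first case $P^i_l$ is nonzero on the $2^i$-th power of the generator of $H^*\RP^{2^h}$. In the second it is nonzero on the $2^{i-1}$-th power of the generator of $H^*\CP^{2^h}$. By (Sm), $H^*F$ is acyclic for all these operations.

The Borel cohomology of $X$ surjects onto its ordinary cohomology, by the projective bundle theorem. The same follows for $F$. Put $M'=S^{c_1W-j}\otimes M$. By the Leray--Hirsch theorem, $H^*((F\otimes M')_{h\Gamma})$ is free over $H^*(M'_{h\Gamma})$ on a basis of $H^*F$. Filter it by degree in $H^*(M'_{h\Gamma})$. This filtration is finite in each degree and is preserved by Steenrod operations, and its quotients are sums of shifts of $H^*F$.

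Hence (AD) applies to a shift of this module, with bound $2^{h+1}-1$. For a suitable $c\geq c_2$, the Adams $E_2$-term of $(F\otimes M')_{h\Gamma}$ therefore vanishes in stem $0$ and all filtrations at least $k$. The Adams filtration is separated, as this spectrum is bounded below and of finite type. So the first map in \eqref{eq:factor} kills $\xi$.
\end{proof}

From now on $c\geq1$ denotes a constant that works for both $Q=G$ and $Q=\Gamma$.

\section{Existence of motion planners}\label{sec:existence}
We first find a coefficient ring in which high powers of Euler classes obey the binomial theorem. For integers $k\geq1$ and $D\geq0$ with $2^k>D+k$, put
\[A=\Tot_{k-1}\,\tau_{\leq D+k}\big(H^{\otimes\bullet+1}\big).\]
This is a commutative ring spectrum. It receives a map with $(D+2)$-connective fibre from $\Tot_{k-1}H^{\otimes\bullet+1}$, which is the quotient of the sphere by the $k$-th stage of its Adams tower. So $A$ is connective and of finite type. Moreover, let $T$ be a $(-D)$-connective spectrum. Then any class in $\pi_0T$ that dies in $\pi_0(T\otimes A)$ has Adams filtration at least $k$.

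Let $R$ be the $RO(\Gamma)$-graded ring attached to $A$, and set $q_0=4^k$ and $q=8^k$.

\begin{lemma}\label{lem:frob}
There are classes $X,Z_1,\ldots,Z_{s-1}\in A^{q_0}(B\Gamma)$ such that, up to units of $R$,
\[a_{\sigma_s}^{q_0}=X,\qquad a_{\zeta_i}^{q_0}=Z_i,\qquad a_{\sigma_i}^{q}=(X+Z_i)^{2^k}\qquad(i<s).\]
\end{lemma}
\begin{proof}
Fix a character $\chi$. Consider the Bousfield--Kan spectral sequences of the cosimplicial spectra $(S^{j\chi}\otimes\tau_{\leq D+k}H^{\otimes\bullet+1})^{h\Gamma}$, for $j\leq0$. They are multiplicative \cite{BK}, and from the $E_2$-page on they form a commutative $\F_2$-algebra.

Let $u$ be the mod $2$ Thom class of $\chi$. Steenrod operations of degree strictly between $0$ and $2^k$ kill $u^{2^k}$. As $2^k>D+k$, this class is a $d_1$-cycle. By the Leibniz rule, each further squaring makes it survive one more page. Hence $u^{q_0}$ lifts to an $A$-orientation of $q_0\chi$, and this is a unit of $R$.

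Using these units, convert $a_{\sigma_s}^{q_0}$, $a_{\zeta_i}^{q_0}$ and $a_{\sigma_i}^{q_0}$ into classes $X$, $Z_i$ and $X_i$ in the commutative ring $A^{\mathrm{even}}(B\Gamma)$. Let $J$ be the kernel of the map from this ring to mod $2$ cohomology. Then $2\in J$ and $X_i\equiv X+Z_i$ modulo $J$. Also $J^k=0$, since the $\Tot$ filtration is multiplicative. Finally, a congruence $y\equiv y'$ modulo $J^j$, with $j\geq1$, implies $y^2\equiv y'^2$ modulo $J^{j+1}$. So $X_i^{2^k}=(X+Z_i)^{2^k}$.
\end{proof}

\begin{theorem}\label{thm:existence}
There is a constant $C$ with the following property. Let $n,k,E,d$ be nonnegative integers such that the remainder of $n$ modulo $2^E$ is at least $s8^k$. Put $\mu=\mu(\fl{n/2^E})$. If
\[d+C\leq\min\{(2^s-2)k,\ (2^{s+1}-2)\mu\},\]
then $\delta_s(n)>d$.
\end{theorem}
\begin{proof}
Put $t=sn-d$, $V=(n+1)\bigoplus_i\sigma_i$ and $D=d+c\dim U$. If $C$ is large then so is $k$. We may therefore assume that $2^k>D+k$ and $d\leq n-2$.

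By Lemma~\ref{lem:res}(3), we must show that $\xi=e_t\partial(a_V^{-1})$ vanishes. We have $\xi=a_U^c\xi'$, where
\[\xi'=e_t\partial(a_V^{-1}a_U^{-c})\in\pi_0M_{h\Gamma},\qquad M=\Sigma^{s-V-cU}\widetilde E_t .\]
The Euler class of a sign representation is null as a map of Borel spectra after inverting $2$. So it suffices to work $2$-locally. The spectrum $M$ is $(-D)$-connective. By Proposition~\ref{prop:vanishing} with $Q=G$, it is enough to show that $\xi'$ has Adams filtration at least $k$. We do so by showing that it dies in $\pi_0(M\otimes A)_{h\Gamma}$.

Write $n+1=q(\fl{n/q}+1)-r$ with $0\leq r<q$, and put $l=2^k(\fl{n/q}+1)$. By Lemma~\ref{lem:frob}, up to a unit,
\[a_V^{-1}=a_{\sigma_s}^{-n-1}\prod_{i<s}a_{\sigma_i}^{r}\,(X+Z_i)^{-l}\quad\text{in }R[\omega^{-1}].\]
Expand each $(X+Z_i)^{-l}$ in powers of $X$ up to order $n$. The remainder is $X^{n+1}$ times a polynomial in $X$, $Z_i^{-1}$ and $(X+Z_i)^{-1}$. Terms containing a remainder have no $a_{\sigma_s}$ in the denominator, so $\partial$ kills them by Lemma~\ref{lem:res}(1). The image of $\xi'$ is therefore a sum of $R$-multiples of the classes
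\begin{equation}\label{eq:term}
\prod_{i<s}\binom{l-1+k_i}{k_i}\cdot e_t\partial\big(a_{\sigma_s}^{q_0K-n-1}a_W^{-1}\big),
\end{equation}
where $k_i\geq0$, $K=\sum k_i$ and $W=cU\oplus\bigoplus_{i<s}q_0(l+k_i)\zeta_i$.

By parts (1) and (2) of Lemma~\ref{lem:res}, the class \eqref{eq:term} vanishes unless $q_0K\leq n$ and $\dim W\geq t$. The latter condition gives
\[q_0K\geq sn-D-(s-1)(n+q)\geq n-sq.\]
By the hypothesis on $n$, the number $q_0K$ then has the same digits as $n$ in positions $E$ and above. So does $q_0(l-1)$, because $\fl{q_0(l-1)/q}=\fl{n/q}$ and $q<2^E$. Multiplying $l-1$ and the $k_i$ by $q_0$ does not change the number of carries. Lemma~\ref{lem:carries}(1) thus shows that the integer in \eqref{eq:term} is divisible by $2^\mu$.

It remains to kill classes $2^\mu e_t\partial(y)\in\pi_0(M\otimes A)_{h\Gamma}$ with $y\in R[\omega^{-1}]$. Such a class equals
\[\omega^c\cdot2^\mu e_t\partial(\omega^{-c}y).\]
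The second factor has Adams filtration at least $\mu$. It lies in $\pi_0$ of the homotopy orbits of a Borel spectrum of finite type which is $(-D-c(2^s-1))$-connective. For $C$ large, Proposition~\ref{prop:vanishing} with $Q=\Gamma$ shows that the product is zero.
\end{proof}

\section{Obstructions from level structures}\label{sec:obstructions}
Put $w=2^s-1$ and $\mathcal P=\Z_2[[x_1,\ldots,x_s]]$. Let $\Theta'$ be the product of those linear forms with coefficients in $\{0,1\}$ which involve at least one of $x_2,\ldots,x_{s-1}$. Put
\[\Theta=x_1x_s(x_1-x_s)\,\Theta'.\]
Thus $\Theta$ has degree $w$, and modulo $2$ it is the product of all nonzero linear forms.

\begin{lemma}\label{lem:level}
There are series $\Omega,z_1,\ldots,z_{s-1}\in\mathcal P$, with lowest homogeneous parts $\Theta$ and $x_i-x_s$ respectively, which have the following property. If $n\geq2m+1$ and $\TC_s(\RP^n)<2u$, then
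\[(z_1,\ldots,z_{s-1})^u\subseteq(2-\Omega,\,x_1^{m+1},\ldots,x_s^{m+1}).\]
\end{lemma}
\begin{proof}
Let $\mathbb E$ be Morava $E$-theory of height $s$ over $\F_2$, a commutative ring spectrum by \cite{GH}. Let $F$ be its formal group law and let $T=(S^1)^s$. Then $\mathbb E^0BT=\mathbb E^0[[x_1,\ldots,x_s]]$.

Let $\mathcal D$ be the ring classifying level structures $\phi$ of level $2$ on $F$. By \cite[Prop.~4.3]{Dr}, it is a complete regular local ring with residue field $\F_2$. The values $x_1,\ldots,x_s$ of $\phi$ on the standard basis form a regular system of parameters. In particular, $\mathcal D$ is a quotient of both $\mathbb E^0BT$ and $\mathcal P$.

Over $\mathcal D$, the series $[2](y)$ is a unit multiple of $\prod_v(y-\phi(v))$. So $2$ is a unit multiple of $\prod_{v\neq0}\phi(v)$, and hence $2\equiv\Theta$ modulo $(x_1,\ldots,x_s)^{w+1}$. We may thus choose $\Omega\in\mathcal P$, with lowest part $\Theta$, which maps to $2$. Then $\mathcal D=\mathcal P/(2-\Omega)$, since both rings are regular of dimension $s$. Choose lifts $z_i$ of $x_i-_Fx_s$ with lowest parts $x_i-x_s$.

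The ring $\overline{\mathcal D}=\mathcal D/(x_1^{m+1},\ldots,x_s^{m+1})$ is a quotient of $\mathbb E^0BT$ by a regular sequence. It is therefore $\pi_0$ of a module $N$ over the function spectrum $\mathbb E^{BT}$ which has a unital product \cite[\S2]{St}.

Let $P=(\RP^{2m+1})^s$. By the Gysin sequences, $\mathbb E^P$ is the tensor product over $\mathbb E^{BT}$ of the cofibres of the $2s$ elements $[2](x_i)$ and $x_i^{m+1}$. These elements vanish in $\overline{\mathcal D}$. So the unit of $N$ extends over each cofibre and, using the product, over $\mathbb E^P$. Consequently, any element of $\mathbb E^0BT$ which vanishes on $P$ also vanishes in $\overline{\mathcal D}$.

If $\TC_s(\RP^n)<2u$, then by Lemma~\ref{lem:secat}(1) the map $P\to BG$ factors through a complex of dimension $2u-1$. The class $x_i-_Fx_s$ restricts to the Euler class of $\zeta_i\otimes\mathbb C$, a bundle which comes from $BG$. So every product of $u$ such classes vanishes on $P$.
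\end{proof}

\begin{theorem}\label{thm:obstruction}
There is a constant $C$ with the following property. Let $m,B,E$ be positive integers, and put $\mu=\mu(\fl{m/2^E})$. Suppose that
\begin{enumerate}
\item[(i)] $E\geq CB$;
\item[(ii)] the digits of $m$ in positions $E-b-1,\ldots,E-1$ are zero;
\item[(iii)] the distance from $m$ to every multiple of $2^B$ exceeds $C(\mu+E)$.
\end{enumerate}
Then $\delta_s(n)\leq(2^{s+1}-2)\mu+CE$ for $n=2m+1$ and for $n=2m+2$.
\end{theorem}
\begin{proof}
Write $\co g$ for the coefficient of $(x_1\cdots x_s)^m$ in $g\in\mathcal P$, and let $\mathfrak a$ be the ideal generated by the $x_i-x_s$. Put $j_0=\mu+(w+2)E$. For $0\leq\beta\leq E+j_0$ define
\begin{gather*}
j_\beta=\max\{0,\,j_0-(w+1)\beta\},\qquad u_\beta=sm-wj_0-w\beta,\\
\psi_\beta=\min\{\nu\co{g\,\Theta^{j_\beta}}\mid g\in\mathfrak a^{u_\beta}\}.
\end{gather*}
Let $\Lambda=w(2j_0+E)$. For $C$ large, (iii) shows that $2\Lambda<2^B$, and that all integers within $2\Lambda$ of $m$ are positive and have the same digits in positions $B$ and above.

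\emph{Step 1: $\psi_\beta\geq\mu$ for all $\beta$.} Let $h$ be a monomial and let $\sum t_i=u_\beta$. If the coefficient $\co{h\prod_{i<s}(x_i-x_s)^{t_i}}$ is nonzero, then it equals $\pm\prod_{i<s}\binom{t_i}{n_i}$. Here $n_i=m-\deg_{x_i}h$ and $\sum_{i<s}(t_i-n_i)=n_s$. As $\deg h=sm-u_\beta\leq\Lambda$, Lemma~\ref{lem:carries}(1) applies.

\emph{Step 2: $\psi_0\leq\mu+E$.} Write $\Theta'^{\,j_0}=\sum_\gamma p_\gamma x^\gamma$. Let $x^{\gamma^*}$ be the leading monomial for the lexicographic order with $x_2>\cdots>x_{s-1}>x_1>x_s$. It involves only $x_2,\ldots,x_{s-1}$, and $p_{\gamma^*}=1$. By homogeneity, every other exponent $\gamma$ has $\gamma_i<\gamma^*_i$ for some $2\leq i\leq s-1$.

Put $n_1=n_s=m-j_0$, and $n_i=m-\gamma_i^*$ for $2\leq i\leq s-1$. Let $E'=E-b$. By (ii) and Lemma~\ref{lem:carries}(2), we have $\mu^0(\fl{m/2^{E'}})=\mu$. Choose $k_i'$ attaining this minimum. Let $k_i=2^{E'}k_i'$ for $i\geq2$, and let $k_1$ be $2^{E'}k_1'$ plus the remainder of $n_s$ modulo $2^{E'}$. Then $\sum k_i=n_s$. The polynomial
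\[g=(x_1-x_s)^{n_1+k_1-j_0}\prod_{i=2}^{s-1}(x_i-x_s)^{n_i+k_i}\]
lies in $\mathfrak a^{u_0}$, and
\[\co{g\,\Theta^{j_0}}=\sum_\gamma\pm p_\gamma\prod_{i<s}\binom{n_i+k_i}{k_i+\gamma_i-\gamma_i^*}.\]
By (ii), no addition $n_i+k_i$ carries out of position $E'-1$. So the term for $\gamma^*$ has valuation at most $\mu+E'$.

Now take $\gamma\neq\gamma^*$ with a nonzero term, and put $\eta_i=\gamma_i-\gamma_i^*$. The valuation of its $i$-th binomial coefficient exceeds that for $\gamma^*$ by
\[\big(\alpha(n_i-\eta_i)-\alpha(n_i)\big)+\big(\alpha(k_i+\eta_i)-\alpha(k_i)\big).\]
The first bracket is at least $-B$. So is the second when $i=1$, as $k_1\equiv m-j_0$ modulo $2^B$. For $i\geq2$, the number $k_i$ is divisible by $2^{E'}$ and $|\eta_i|<2^B$. The second bracket is then nonnegative if $\eta_i\geq0$, and at least $E'-B-1$ if $\eta_i<0$. The latter happens at least once. The total excess is therefore at least $E'-(s+1)B-1$, which is positive by (i). This proves the claim.

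\emph{Step 3: a nonzero residue.} Define $\rho:\mathcal P\to\Q_2/\Z_2$ by the finite sum
\[\rho(g)=\sum_{j\geq0}2^{-j-1}\co{g\,\Omega^j}.\]
It kills multiples of the $x_i^{m+1}$. It also kills multiples of $2-\Omega$, because for these the sum telescopes to an element of $\Z_2$.

Let $\beta$ be the largest index minimising $\psi_\beta+\beta$. Steps 1 and 2 give $\beta\leq E$ and $\psi_\beta\leq\mu+E\leq j_\beta$. By the choice of $\beta$,
\begin{equation}\label{eq:strict}
\psi_{\beta+r}+r>\psi_\beta\qquad(1\leq r\leq j_0).
\end{equation}
The minimum $\psi_\beta$ is attained at some $g=h\prod(x_i-x_s)^{t_i}$, where $h$ is a monomial and $\sum t_i=u_\beta$. Necessarily $\deg g+wj_\beta=sm$. Put $\tilde g=h\prod z_i^{t_i}$. Then
\[\rho(\tilde g)=\sum_{r=0}^{j_\beta}2^{r-j_\beta-1}\co{\tilde g\,\Omega^{j_\beta-r}}.\]
The term for $r=0$ has valuation $\psi_\beta-j_\beta-1<0$.

For $r\geq1$, the degree $sm$ exceeds the lowest degree of $\tilde g\,\Omega^{j_\beta-r}$ by $wr$. So in each contribution to this degree, at most $wr$ of the factors $z_i$ and $\Omega$ supply anything other than their lowest parts. The contribution therefore lies in $\mathfrak a^{u_{\beta+r}}\Theta^{j_{\beta+r}}$. By \eqref{eq:strict}, the $r$-th term has strictly larger valuation than the term for $r=0$. Hence $\rho(\tilde g)\neq0$.

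Lemma~\ref{lem:level} now gives $\TC_s(\RP^n)\geq2u_\beta\geq2sm-2w(j_0+E)$. Since $2w=2^{s+1}-2$, the theorem follows.
\end{proof}

\section{Typical and special dimensions}
We now combine Theorems~\ref{thm:existence} and~\ref{thm:obstruction}. Let $C$ be an integer which serves as the constant in both. Put $\lambda=(2^{s+1}-2)/(2^s-2)$, and note that $\lambda\leq7/3$.

\begin{theorem}\label{thm:typical}
For every $\varepsilon>0$, almost all $n$ satisfy
\[\frac{(2^{s+1}-2)c_s}{1+7c_s}-\varepsilon\leq\frac{\delta_s(n)}{\log_2n}\leq(2^{s+1}-2)c_s+\varepsilon.\]
\end{theorem}
\begin{proof}
Let $n$ be uniform in $[0,2^L)$. It suffices to prove the inequalities with $L$ in place of $\log_2n$, with probability tending to $1$.

For the first, put $\kappa=\lambda c_s/(1+3\lambda c_s)$, so that $(2^s-2)\kappa=(2^{s+1}-2)c_s(1-3\kappa)$. Take $k=\lceil\kappa L\rceil$ and $E=3k+\lceil\sqrt L\rceil$. With probability tending to $1$, the remainder of $n$ modulo $2^E$ is at least $s8^k$. By Lemma~\ref{lem:cs}, $\mu(\fl{n/2^E})/L$ tends to $c_s(1-3\kappa)$ in probability. Theorem~\ref{thm:existence} gives
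\[\frac{\delta_s(n)}L\geq\frac{(2^{s+1}-2)c_s}{1+3\lambda c_s}-o(1),\]
and $3\lambda\leq7$.

For the second, let $m=\fl{(n-1)/2}$ and $B=\lceil\sqrt L\rceil$. Fix $N$, and consider the values $E=CB+i(b+1)$ for $1\leq i\leq N$. Condition (ii) of Theorem~\ref{thm:obstruction} holds for at least one of them, except with probability $(1-2^{-b-1})^N+o(1)$. Condition (iii) holds for all of them with probability tending to $1$, because $\mu+E=O(L)$. For each of them, $\mu(\fl{m/2^E})/L\to c_s$ in probability and $E=o(L)$. Now apply the theorem and let $N\to\infty$.
\end{proof}

\begin{theorem}\label{thm:special}
Let $\mu=\mu(a)$ be sufficiently large, let $f=\lceil2\log_2\mu\rceil$, and let $e\geq8\mu$. For $n=4^ea+2^e+2^f$ we have
\[(2^{s+1}-2)\mu-O(1)\leq\delta_s(n)\leq(2^{s+1}-2)\mu+O(\log\mu).\]
\end{theorem}
\begin{proof}
For the first inequality, apply Theorem~\ref{thm:existence} with $E=2e$ and $k=\lceil7\mu/3\rceil$. Its hypothesis holds because $2^e\geq s8^k$ for large $\mu$.

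For the second, apply Theorem~\ref{thm:obstruction} with $B=f$, $E=Cf$ and
\[m=n/2-1=2^{2e-1}a+2^{e-1}+2^{f-1}-1.\]
Conditions (i) and (ii) are clear. By parts (2) and (3) of Lemma~\ref{lem:carries},
\[\mu(\fl{m/2^E})\leq\mu^0(2^ba)+\mu^0(2^{e-1-E})\leq\mu+1.\]
Condition (iii) follows, since $2^{f-1}\geq\mu^2/2$.
\end{proof}

\begin{remark}
The factor $1+7c_s$ has a single source. Lemma~\ref{lem:frob} only expands $8^k$-th powers of Euler classes, so the carries in the lowest $3k$ digits of $n$ go unused. We do not know whether those digits give rise to further obstructions, or whether the upper bound in Theorem~\ref{thm:A} is the true asymptotic value.
\end{remark}

\end{document}
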